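\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amsfonts,amssymb}
\usepackage[capitalize,noabbrev]{cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\CP}{\mathbb{CP}^1}
\newcommand{\id}{\mathrm{id}}
\newcommand{\PSL}[1]{\mathrm{PSL}_2(#1)}
\newcommand{\SL}[1]{\mathrm{SL}_2(#1)}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Orb}{\mathcal O}

\title{Schottky decompositions of closed surfaces\\ from a single Dehn twist}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Correcting a statement of Gallo, Kapovich and Marden, Le Fils proved that a representation of a closed surface group in $\PSL\C$ has a Schottky decomposition exactly when it is non-elementary and is not one of the pentagon representations of genus $2$. We give a short proof of this theorem. We show that, pentagons aside, the mapping class group orbit of a non-elementary representation has an irreducible Zariski closure. Starting from a generic point of the orbit, a high power of one Dehn twist then makes all the pairs of pants Schottky at once. The topological type of the decomposition can be prescribed.
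\end{abstract}

\section{Introduction}

Let $\Sigma_g$ be a closed oriented surface of genus $g\geqslant 2$, and let $\Gamma_g$ be its fundamental group. A representation $\rho:\Gamma_g\to\PSL\C$ is \emph{elementary} if its image has a finite orbit in $\mathbb H^3\cup\CP$.

The non-elementary representations are the holonomies of the complex projective structures on $\Sigma_g$ that are unbranched or have one branch point of order~$2$. This is the theorem of Gallo, Kapovich and Marden \cite{GKM}, whose proof was completed by Le Fils \cite{LF}. The structure is assembled from pairs of pants, so the first task is to cut the surface in a way that suits $\rho$.

\begin{definition}
A pants decomposition of $\Sigma_g$ is a \emph{Schottky decomposition} for $\rho$ if $\rho$ maps the fundamental group of each pair of pants isomorphically onto a Schottky group.
\end{definition}

Le Fils discovered that this is not always possible in genus $2$. The quotient of $\Sigma_2$ by the hyperelliptic involution is an orbifold with fundamental group
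\[\Gamma=\langle q_1,\ldots,q_6\mid q_1^2=\cdots=q_6^2=q_1q_2\cdots q_6=1\rangle,\]
and $\Gamma_2$ is the subgroup of words of even length.

\begin{definition}
A non-elementary representation of $\Gamma_2$ is a \emph{pentagon representation} if it extends to a representation of $\Gamma$ that sends exactly one of the $q_i$ to the identity.
\end{definition}

Our purpose is to give a simpler proof of his characterization.

\begin{theorem}[Le Fils \cite{LF}]\label{main}
For $\rho:\Gamma_g\to\PSL\C$, the following are equivalent:
\begin{enumerate}
\item $\rho$ has a Schottky decomposition;
\item $\rho$ is neither elementary nor a pentagon representation.
\end{enumerate}
\end{theorem}

We obtain the existence part in a stronger form.

\begin{theorem}\label{strong}
Suppose that $\rho$ is neither elementary nor a pentagon representation. Let $C\subset\Sigma_g$ be a non-empty union of disjoint, pairwise non-isotopic, essential simple closed curves. There is an orientation-preserving homeomorphism $f$ of $\Sigma_g$ such that $\rho$ maps the fundamental group of each component of $\Sigma_g\setminus f(C)$ isomorphically onto a classical Schottky group.
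\end{theorem}

Thus Schottky decompositions of every topological type exist. This includes those with $g$ self-glued pairs of pants, which are the ones used in \cite{GKM,LF} to build projective structures. We do not revisit that construction. The types whose dual graph has a loop were obtained in \cite[Section~2.2]{DLS} by adapting the method of \cite{GKM}.

The proof in \cite{GKM,LF} first produces a special handle. It uses this handle to cut the other handles one at a time, and then to remove the pairs of pants one at a time. Several conditions on fixed points have to be restored after each step, and genus $2$ needs its own analysis. We need neither a special handle nor an induction. We show that the orbit of $\rho$ has an irreducible Zariski closure, so that conditions on fixed points can be checked separately and then imposed together. The argument can fail in only one way, and this failure exhibits the five involutions of a pentagon representation. One application of ping-pong finishes the proof.

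Several ideas are borrowed. Creating loxodromic elements by twisting along a curve that joins two handles comes from \cite{GKM}, and our proof that pentagons have no Schottky decomposition is essentially that of \cite{LF}. \Cref{real} is a variant of Goldman's trace reduction on the one-holed torus \cite{Go03}. Replacing the powers of a twist by a one-parameter family goes back to \cite{Go97}; see \cite{GT} for Zariski closures of orbits. The fact that inserting high powers keeps words non-trivial is Baumslag's \cite{Ba}, and is applied to Dehn twists in \cite{BGSS}. A pants decomposition is twisted along one transverse curve in \cite[Section~3.1]{GKW}, for elementary representations. Results close to \cref{lox} and to one step of \cref{pants} appear in \cite{GKM,LF,BGMW}. We use no statement from these papers. Beyond standard surface topology and algebraic geometry, we quote only classical facts about traces and the unboundedness of the curve graph.

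The paper is arranged as follows. In \cref{sec:lox} we fix notation and find one simple curve with loxodromic image. \Cref{sec:pent} recalls what we need about pentagon representations. We study the closure of the orbit in \cref{sec:orbit}, and prove both theorems in \cref{sec:schottky}.

\section{Loxodromic curves}\label{sec:lox}

\subsection{Curves on surfaces}\label{sec:curves}

We refer to \cite{FM} for this subsection. Paths are concatenated from left to right, and $[a,b]=aba^{-1}b^{-1}$. We call an element of $\Gamma_g$ \emph{simple}, resp.\ \emph{non-separating}, if it is freely homotopic to an essential, resp.\ non-separating, simple closed curve. A \emph{handle} is a pair $(c,d)$ of elements represented by simple loops that meet only at the base point and cross there. Then $(d,c)$ and $(c,cd^{\pm1})$ are handles too, and the powers of a Dehn twist along $c$ take $d$ to the elements $c^nd$, up to conjugacy.

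Let $\Aut^+(\Gamma_g)$ be the group of automorphisms induced by orientation-preserving homeomorphisms. A \emph{standard system} is the image under an element of $\Aut^+(\Gamma_g)$ of the usual generators $a_1,b_1,\ldots,a_g,b_g$, which are the sides of a $4g$-gon with boundary word $[a_1,b_1]\cdots[a_g,b_g]$. Up to conjugacy and inversion, every non-separating curve is the $a_1$ of a standard system, every handle is an $(a_1,b_1)$, and every essential separating curve is an $[a_1,b_1]\cdots[a_k,b_k]$ with $0<k<g$. The following \emph{moves} turn a standard system into another one:
\begin{itemize}
\item permuting the pairs $(a_i,b_i)$ cyclically;
\item placing a pair in front of the preceding one, which gets conjugated;
\item replacing $(a_i,b_i)$ by $(a_ib_i^{\pm1},b_i)$ or $(a_i,b_ia_i^{\pm1})$, hence also by $(b_i^{-1},b_ia_ib_i^{-1})$ or $(a_ib_ia_i^{-1},a_i^{-1})$.
\end{itemize}
The diagonal $c_i=b_i^{-1}a_{i+1}$ of the $4g$-gon forms a handle with $a_i$. A Dehn twist along $c_i$ induces the automorphism $\tau_i$ given by
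\[\tau_i(a_i)=c_ia_i,\qquad \tau_i(b_i)=b_i,\qquad \tau_i(a_{i+1})=a_{i+1},\qquad \tau_i(b_{i+1})=c_ib_{i+1},\]
and by $\tau_i(\gamma)=c_i\gamma c_i^{-1}$ on the other generators.

\subsection{Existence of a loxodromic curve}

Traces are computed on lifts to $\SL\C$. An element is \emph{loxodromic} if its trace is not in $[-2,2]$, and it has order $2$ if and only if its trace is $0$.

\begin{lemma}\label{real}
Suppose that $\rho:\Gamma_g\to\PSL\R$ sends no non-separating element to a loxodromic one. Then $\rho(c)$ and $\rho(d)$ have a common fixed point in $\CP$ for every handle $(c,d)$.
\end{lemma}

\begin{proof}
Lift $\rho(c),\rho(d)$ to $A,B\in\SL\R$, with traces $s,t\in[-2,2]$. We must show that $\kappa=\Tr[A,B]-2$ vanishes. After conjugating, either $A$ is a rotation matrix of angle $\theta$ and $\kappa=(\sum B_{ij}^2-2)\sin^2\theta$, or $\pm A$ is upper unipotent and $\kappa=(A_{12}B_{21})^2$. Hence $\kappa\geqslant0$.

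Suppose that $\kappa>0$, and put $\varepsilon=\sqrt{4+\kappa}-2$. By symmetry assume $|t|\leqslant|s|$. By Fricke's identity, $\Tr(AB)$ and $\Tr(AB^{-1})$ are the two roots of $Z^2-stZ+s^2+t^2-4-\kappa$. Since $(4-s^2)^2\leqslant(4-s^2)(4-t^2)\leqslant16$, one of them has absolute value
\[\frac{|st|+\sqrt{(4-s^2)(4-t^2)+4\kappa}}2\;\geqslant\;\frac{|st|+4-s^2}2+\varepsilon\;\geqslant\;|t|+\varepsilon.\]
Replacing $d$ by $cd$ or $cd^{-1}$ therefore increases $|s|+|t|$ by at least $\varepsilon$, and it does not change $\kappa$. Repeating this contradicts $|s|+|t|\leqslant4$.
\end{proof}

\begin{proposition}\label{lox}
A non-elementary $\rho:\Gamma_g\to\PSL\C$ sends some non-separating element to a loxodromic one.
\end{proposition}

\begin{proof}
Suppose not. View $\Sigma_g$ as a $4g$-gon with opposite sides glued. For $1\leqslant i\leqslant 2g$, let $x_i$ be the loop that leaves the center through the $i$-th side and returns through the opposite side. These loops generate $\Gamma_g$, and any two of them form a handle. For $i<j<k$, the element $x_ix_j^{-1}x_k$ is a boundary component of a neighborhood of $x_i\cup x_j\cup x_k$. It is non-zero in homology, hence non-separating.

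Lift $\rho(x_i)$ to $M_i\in\SL\C$. For $i<j<k$, the traces of $M_i$, $M_iM_j$ and $M_iM_j^{-1}M_k$ are real, and so is
\[\Tr(M_iM_jM_k)=\Tr(M_j)\Tr(M_iM_k)-\Tr(M_iM_j^{-1}M_k).\]
The trace of any word in the $M_i$ is a polynomial with rational coefficients in the traces of the $M_i$, $M_iM_j$ and $M_iM_jM_k$ \cite[Section~3.5]{MR}. A non-elementary subgroup of $\SL\C$ with real traces is conjugate into $\SL\R$ \cite[Section~3.2]{MR}. We may thus assume that $\rho$ takes values in $\PSL\R$.

Each non-trivial $\rho(x_i)$ is elliptic or parabolic, so it fixes exactly one point of the closed upper half-plane in $\CP$. By \cref{real}, this point does not depend on $i$. Hence $\rho$ is elementary, a contradiction.
\end{proof}

\section{Pentagon representations}\label{sec:pent}

We write the inclusion $\Gamma_2\subset\Gamma$ as
\begin{equation}\label{incl}
a_1=q_1q_2,\qquad b_1=q_3q_2,\qquad a_2=q_4q_5,\qquad b_2=q_6q_5 .
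\end{equation}
The following lemma lets us use these formulas in any standard system.

\begin{lemma}\label{inv}
The set of pentagon representations is invariant under conjugation and under $\Aut(\Gamma_2)$.
\end{lemma}

\begin{proof}
The first claim is clear. The hyperelliptic involution generates the center of the mapping class group $\Mod(\Sigma_2)$, and the action by conjugation identifies $\Gamma$ with the preimage of this center in $\Aut(\Gamma_2)$. So $\Gamma$ is normal in $\Aut(\Gamma_2)$, and every automorphism of $\Gamma_2$ extends to $\Gamma$. The extension permutes the conjugacy classes of elements of order $2$, which are the six classes of the $q_i$.
\end{proof}

\section{Closure of an orbit}\label{sec:orbit}

Fix a non-elementary $\rho$. We give the affine algebraic set $\mathrm{Hom}(\Gamma_g,\PSL\C)$ its Zariski topology. Let $\Orb$ be the set of all conjugates of the representations $\rho\circ\phi$, with $\phi\in\Aut^+(\Gamma_g)$. For $c$ non-separating, put
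\[L_c=\{\sigma\in\Orb\mid\sigma(c)\text{ is loxodromic}\}.\]
The group $\Aut^+(\Gamma_g)$ permutes these sets transitively, and they are non-empty by \cref{lox}.

\begin{proposition}\label{irred}
If $\rho$ is not a pentagon representation, then $\overline\Orb$ is irreducible and every $L_c$ is dense in it.
\end{proposition}

\subsection{Active curves}

\begin{lemma}\label{twist}
Let $\tau$ be induced by a Dehn twist along $c$, and let $\sigma\in L_c$. A closed set that contains $\sigma\circ\tau^n$ for infinitely many $n\in\mathbb Z$ contains it for all $n$.
\end{lemma}

\begin{proof}
Choose a coordinate in which $\sigma(c)$ is $z\mapsto\mu z$, with $|\mu|\neq1$. The image of a generator under $\tau^n$ is a fixed word with some factors $c^{\pm n}$ inserted. Hence $\sigma\circ\tau^n=\theta(\mu^n)$ for an algebraic map $\theta:\C^*\to\PSL\C^{2g}$. The preimage under $\theta$ of a closed set is finite or is all of $\C^*$.
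\end{proof}

All the sets $\overline{L_c}$ have the same dimension. Choose one of them, and let $X$ be one of its irreducible components of maximal dimension. It is invariant under conjugation, because $\PSL\C$ is connected. Call a non-separating curve $c$ \emph{active} if $X\subset\overline{L_c}$. Then $X$ is a component of $\overline{L_c}$, for dimension reasons, so $L_c\cap X$ is dense in $X$.

\begin{lemma}\label{active}
Let $c$ be active.
\begin{enumerate}
\item The Dehn twist along $c$ preserves $X$.
\item If $(c,d)$ is a handle and $d$ is not active, then $\Tr\sigma(d)=\Tr\sigma(cd)=0$ for all $\sigma\in X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The twist $\tau$ preserves $L_c$, so it permutes the components of $\overline{L_c}$, and some power of it preserves $X$. By \cref{twist}, $\sigma\circ\tau^{\pm1}\in X$ for all $\sigma\in L_c\cap X$. The first point follows by density.

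For the second, let $\sigma\in L_c\cap X$. Diagonalize $\sigma(c)$, with eigenvalues $\lambda^{\pm1}$, and let $p,q$ be the diagonal entries of $\sigma(d)$. Then
\[\Tr\sigma(c^nd)=p\lambda^n+q\lambda^{-n}.\]
If $\Tr\sigma(d)$ and $\Tr\sigma(cd)$ are not both zero, this sequence is unbounded. Then $\sigma\circ\tau^n\in L_d$ for infinitely many $n$, and $\sigma\in\overline{L_d}$ by \cref{twist}. If the two traces did not both vanish identically on $X$, such $\sigma$ would be dense in $X$, and $d$ would be active.
\end{proof}

When $\sigma(c)$ is diagonal and loxodromic, the conclusion of the second point means that $\sigma(d)$ is antidiagonal.

\subsection{Inactive curves give pentagons}

\begin{lemma}\label{pentagon}
If some handle consists of an active curve and an inactive one, then $g=2$ and $\rho$ is a pentagon representation.
\end{lemma}

\begin{proof}
Take a standard system in which $a_1$ is active and $b_1$ is not. Fix $\sigma\in L_{a_1}\cap X$ with $\sigma(a_1)$ diagonal. By \cref{active}, $\sigma(b_1)$ is antidiagonal. Let $\mathcal A$ be the orbit of $a_2$ under the subgroup of $\Aut^+(\Gamma_g)$ that fixes $a_1$ and $b_1$. The moves show that it contains $a_i$, $b_i^{-1}$ and $a_ib_i^{\pm1}$ for all $i\geqslant2$.

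\smallskip
\emph{Step 1: if $x\in\mathcal A$ and $\sigma(x)$ is not diagonal, then $\Tr\sigma(a_1x)=0$.}
We may assume that $x=a_2$. As $\sigma(c_1)=\sigma(b_1^{-1}a_2)$ is not antidiagonal, \cref{active} shows that $c_1$ is active, and then that $\sigma\circ\tau_1\in X$. The trace of $a_1b_1$ vanishes on all of $X$, so
\[0=\Tr\sigma(\tau_1(a_1b_1))=\Tr\sigma(b_1^{-1}a_2a_1b_1)=\Tr\sigma(a_1a_2).\]

\emph{Step 2: $\Tr\sigma(a_1x)=0$ for all $x\in\mathcal A$.}
Suppose that this fails, say for $x=a_2$. Then $\sigma(a_2)$ is diagonal. Let $y$ be one of the elements $b_2^{-1}$, $b_2^{-1}a_i$, $b_2^{-1}b_i^{-1}$, where $i\geqslant3$. Together with $a_1,b_1,a_2$, these generate $\Gamma_g$.

The elements $y$ and $a_2y^{\pm1}$ lie in $\mathcal A$. We know this for $y=b_2^{-1}$, and the moves reduce the other cases to $y=c_2$. In that case $\gamma\mapsto y^{\mp1}\tau_2^{\pm1}(\gamma)y^{\pm1}$ fixes $a_1,b_1$ and takes $a_2$ to $a_2y^{\pm1}$, while the twist $b_2\mapsto b_2a_2$ takes $a_2y$ to $y$.

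If $\sigma(y)$ is not diagonal, Step 1 applies to these three elements. It gives $\Tr\sigma(a_1y)=0$ and, for compatible lifts,
\[\Tr\sigma(a_1a_2)\,\Tr\sigma(y)=\Tr\sigma(a_1a_2y)+\Tr\sigma(a_1a_2y^{-1})=0.\]
Hence $\Tr\sigma(y)=0$ as well, and $\sigma(y)$ is antidiagonal. So every generator has a diagonal or antidiagonal image, and $\sigma$ preserves $\{0,\infty\}$. This is impossible, since $\sigma\in\Orb$ is non-elementary.

\smallskip
\emph{Step 3: conclusion.}
Let $i\geqslant2$. Step 2, applied to $b_i^{-1}$, $a_ib_i$ and $a_i$, shows that
\[u=\sigma(a_1^{-1}b_i),\qquad v=\sigma(a_1a_ib_i),\qquad w=\sigma(a_1a_i)\]
have order $2$. Therefore
\[wv=w^{-1}v=\sigma(b_i),\qquad uv=uv^{-1}=\sigma(a_1)^{-1}w^{-1}=\sigma(a_1)^{-1}w=\sigma(a_i).\]
It follows that $uvw=\sigma(a_1)^{-1}$ and $\sigma([a_i,b_i])=(uvw)^2=\sigma(a_1)^{-2}$. On the other hand $\sigma([a_1,b_1])=\sigma(a_1)^2$, because $\sigma(b_1)$ is antidiagonal. The relation of $\Gamma_g$ now reads $\sigma(a_1)^{4-2g}=\id$, and $\sigma(a_1)$ is loxodromic. Hence $g=2$.

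By \eqref{incl}, sending $q_1,\ldots,q_6$ to
\[\sigma(a_1b_1),\quad\sigma(b_1),\quad\id,\quad u,\quad v,\quad w\]
defines an extension of $\sigma$ to $\Gamma$, and it kills only $q_3$ among the $q_i$. We conclude with \cref{inv}.
\end{proof}

\begin{proof}[Proof of \cref{irred}]
By Lickorish's theorem \cite[Chapter~4]{FM}, $\Mod(\Sigma_g)$ is generated by the twists along a family of non-separating curves, any two of which are joined within the family by a sequence of curves where each crosses the next once. Moving the family by a homeomorphism, we may assume that it contains an active curve. All its curves are then active by \cref{pentagon}, so $\Aut^+(\Gamma_g)$ preserves $X$ by \cref{active}. It follows that every non-separating $c$ is active and that $X$, which meets $\Orb$, contains it. Thus $\Orb\subset X\subset\overline{L_c}\subset\overline\Orb$.
\end{proof}

\subsection{Irreducible pairs of pants}

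In this subsection $\rho$ is not a pentagon representation, so $X=\overline\Orb$. By \cref{irred}, every non-empty open subset of $X$ meets each $L_c$ in a dense subset of $X$.

\begin{lemma}\label{nontrivial}
If $x$ is simple, then $\sigma(x)\neq\id$ for some $\sigma\in X$.
\end{lemma}

\begin{proof}
This is clear if $x$ is non-separating. Otherwise write $x=[a_1,b_1]\cdots[a_k,b_k]$ with $0<k<g$, and suppose that every $\sigma\in X$ kills $x$. Every $\sigma\in X$ then also kills $\tau_k(x)=c_k\,x\,b_kc_k^{-1}b_k^{-1}$. So $\sigma(b_k)$ commutes with $\sigma(c_k)$, hence with $\sigma(a_{k+1})$. Since $X$ is invariant, this holds in every standard system. By the moves, any two generators with different indices have commuting images.

Take $\sigma\in L_{a_1}$ with $\sigma(a_2)\neq\id$. As $\sigma(a_1)$ and $\sigma(a_2)$ commute, they have the same two fixed points. The image of each generator commutes with one of them, so it preserves this pair. Hence $\sigma$ is elementary, a contradiction.
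\end{proof}

Having a fixed point in $\CP$ is a closed condition on the image of a subset of $\Gamma_g$, because $\CP$ is projective.

\begin{proposition}\label{pants}
Let $P\subset\Sigma_g$ be a pair of pants whose boundary curves are essential, one of them being non-separating. For $\sigma$ in a non-empty open subset of $X$, the group $\sigma(\pi_1(P))$ has no fixed point in $\CP$.
\end{proposition}

\begin{proof}
Say that $E\subset\Gamma_g$ is \emph{reducible} if $\sigma(E)$ has a common fixed point for every $\sigma\in X$. This property is invariant under $\Aut^+(\Gamma_g)$. We use the following observation twice.
\begin{quote}
$(*)$ Let $x$ be simple and $u$ non-separating. If $\{x,u^nz\}$ is reducible for all $n$, then $\{x,u,z\}$ is reducible.
\end{quote}
By \cref{nontrivial} and density, it is enough to consider $\sigma\in L_u$ with $\sigma(x)\neq\id$. Since $\sigma(x)$ has at most two fixed points, one of them, $p$, is fixed by $\sigma(u^nz)$ for two values of $n$. A non-zero power of the loxodromic element $\sigma(u)$ then fixes $\sigma(z)p$. So $\sigma(u)$ fixes $\sigma(z)p$, and $\sigma(z)p=p$. This proves $(*)$.

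Suppose that $\pi_1(P)$ is reducible, and let $z$ be a non-separating boundary curve. There is a simple closed curve $u$ that meets $P$ in one arc, going from $z$ to a second boundary curve. Let $x$ be the third boundary curve. Put the base point on $z$ just before its crossing with $u$, and join $x$ to it in $P\setminus u$. Twisting along $u$ turns $\{x,z\}$ into the sets $\{x,u^nz\}$. By $(*)$, the handle $(u,z)$ is reducible, and hence so is $\{a_1,b_1\}$.

Applying $\tau_1^n$, we see that $\{b_1,c_1^na_1\}$ is reducible for all $n$. By $(*)$ again, $\{a_1,b_1,a_2\}$ is reducible, and the moves allow us to replace $a_2$ by any $a_i$ or $b_i^{-1}$ with $i\geqslant2$. By \cref{nontrivial}, there is $\sigma\in\Orb$ such that $\sigma(a_1)$ and $\sigma(b_1)$ do not commute. They have only one common fixed point, which must then be fixed by all of $\sigma(\Gamma_g)$. This is a contradiction.
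\end{proof}

\section{Schottky decomposition}\label{sec:schottky}

\subsection{The obstructions}

We prove that (1) implies (2) in \cref{main}. A Schottky group of rank $2$ is free and non-elementary, so an elementary representation has no Schottky decomposition.

Let $\rho$ be a pentagon representation. Up to homeomorphism, $\Sigma_2$ has two pants decompositions, so by \cref{inv} it suffices to exclude the following two.

The first has curves $b_1=q_3q_2$, $a_2=q_4q_5$ and $c_1=q_1q_6$. Whichever $q_i$ is killed, one of these curves has an image of finite order.

The second has curves $a_1$, $a_2$ and $[a_1,b_1]$. By \eqref{incl}, the groups of its two pairs of pants lie in $\langle q_1,q_2,q_3\rangle$ and $\langle q_4,q_5,q_6\rangle$. The image of one of these two groups is generated by two involutions, so it is solvable and contains no free group of rank $2$.

\subsection{The construction}

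We now prove \cref{strong}. Taking for $C$ a pants decomposition gives the remaining implication of \cref{main}.

Fix a hyperbolic metric on $\Sigma_g$ and make $C$ geodesic. The curve graph has infinite diameter \cite[Theorem~1.1]{MM}, and each of its vertices is within distance $1$ of a non-separating curve. So there is a non-separating simple closed geodesic $c$ at distance at least $3$ from a component of $C$. Then $c\cup C$ cuts $\Sigma_g$ into convex polygons.

Each component $F$ of $\Sigma_g\setminus C$ deformation retracts onto a graph $\Lambda_F$, with one vertex in each polygon of $F$ and one edge across each arc of $c\cap F$. Choose a maximal tree in $\Lambda_F$ and a root, which serves as base point when we work in $F$. A path between two vertices defines an element of $\Gamma_g$, by closing it up along the tree.

For an oriented edge $e$, with reverse $\bar e$, let $\delta_e$ be the loop that follows $e$ until it meets $c$, turns left, goes once around $c$, and returns along $e$. If $\tau$ is the left Dehn twist along $c$, then as paths
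\begin{equation}\label{edges}
\tau^n(e)=\delta_e^{\,n}\,e,\qquad \delta_{\bar e}=\bar e\,\delta_e^{-1}\,e .
\end{equation}
For $\sigma\in L_c$, let $p_e$ be the attracting fixed point of $\sigma(\delta_e)$.

\begin{lemma}\label{distinct}
There is $\sigma\in L_c$ such that, in every $\Lambda_F$, we have $p_e\neq p_{e'}$ whenever $e\neq e'$ have the same origin.
\end{lemma}

\begin{proof}
Cut $\Sigma_g$ along $c$. The first halves of $e$ and $e'$ form an arc with endpoints on the boundary. This arc is essential, since it joins two distinct sides of a convex polygon. A regular neighborhood of the arc and of the boundary components it meets is therefore a pair of pants $P$ as in \cref{pants}.

If the arc joins the two boundary components, then $\pi_1(P)=\langle\delta_e,\delta_{e'}\rangle$. Otherwise $\pi_1(P)=\langle\delta_e,x\rangle$, where $x$ is the arc closed up along $c$ and $\delta_{e'}=x\delta_ex^{-1}$. In both cases, $p_e=p_{e'}$ implies that $\sigma(\pi_1(P))$ fixes $p_e$.

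By \cref{pants}, each of the finitely many pairs $e,e'$ is thus dealt with by a non-empty open condition on $\overline\Orb$. By \cref{irred}, some $\sigma\in L_c$ satisfies them all.
\end{proof}

\begin{proof}[Proof of \cref{strong}]
Take $\sigma$ as in \cref{distinct}. In each $\Lambda_F$, choose closed round discs $D_e$ around the points $p_e$, so that edges with the same origin have disjoint discs. Put $h_e=\sigma(\delta_e)^n\sigma(e)$. By \eqref{edges}, we have $h_{\bar e}=h_e^{-1}$, and the repelling fixed point of $\sigma(\delta_e)$ is $\sigma(e)p_{\bar e}$. So for $n$ large enough, and for all $F$ and $e$,
\begin{equation}\label{pingpong}
h_e(\CP\setminus D_{\bar e})\subset D_e .
\end{equation}

For an edge path $\omega=e_1\cdots e_k$ in $\Lambda_F$, put
\[h_\omega=h_{e_1}\cdots h_{e_k},\qquad D_\omega=h_{e_1}\cdots h_{e_{k-1}}(D_{e_k}).\]
If $\omega$ is a loop at the root, then $h_\omega=\sigma\circ\tau^n(\omega)$ by \eqref{edges}. By \eqref{pingpong}, extending a path without backtracking shrinks its disc. Hence two non-backtracking paths with the same origin have disjoint discs, unless one of them extends the other.

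For an oriented edge $e$ outside the tree, let $t_e$ be the path in the tree from the root to the origin of $e$. The discs $D_{t_ee}$ are pairwise disjoint by the above. The loops $t_e\,e\,\overline{t_{\bar e}}$, with one orientation for each such edge, form a free basis of $\pi_1(F)$. By \eqref{pingpong}, the image $h_{t_e}h_eh_{t_{\bar e}}^{-1}$ of such a loop sends the complement of $D_{t_{\bar e}\bar e}$ into $D_{t_ee}$. This is Klein's ping-pong configuration, so $\sigma\circ\tau^n$ maps $\pi_1(F)$ isomorphically onto a classical Schottky group.

Finally $\sigma\circ\tau^n$ lies in $\Orb$, so it is conjugate to $\rho\circ f_*$ for some orientation-preserving homeomorphism $f$. This $f$ has the required property.
\end{proof}

\end{document}
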